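\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\ensuremath{\mathrm{R}}}
\newcommand{\RQ}{\ensuremath{\mathrm{RQ}}}
\newcommand{\Rs}{\ensuremath{\mathrm{R}^{\sharp}}}
\newcommand{\Rss}{\ensuremath{\mathrm{R}^{\sharp\sharp}}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Next}{\operatorname{Next}}

\title{What Is the Propositional Logic of Relevant Arithmetic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By de Jongh's theorem, Heyting arithmetic validates no propositional principles beyond the intuitionistic ones. Does Meyer's relevant arithmetic \Rs\ stand in the same relation to the relevant logic \R? We prove that it does: every non-theorem of \R\ has an instance, by arithmetical sentences, which \Rs\ does not prove. For negation-free formulas the instance can be built from numerical equations without quantifiers. It follows that the quantifier-free sentences provable in \Rs\ form an undecidable set, and that relevant Presburger arithmetic is undecidable. We also show that de Jongh's theorem fails once the $\omega$-rule is added to \Rs.
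\end{abstract}

\section{Introduction}

De Jongh (1970) proved that a propositional formula all of whose instances are theorems of Heyting arithmetic is already a theorem of intuitionistic logic (see Smory\'nski (1973), and de Jongh et al (2011) for the later history). Such a result cannot be taken for granted, since the axioms of a theory may restore laws which its logic was designed to avoid. Dunn (1980) showed that Peano's axioms over orthomodular logic yield the distributive law, and Dunn (1979) showed that a relevant version of Robinson's arithmetic collapses into the classical one when zero is present.

The standard arithmetic over the relevant logic \R\ is the theory \Rs\ of Meyer (1976, 2021). It adds the following axioms to the first-order logic \RQ:
\begin{center}
\begin{tabular}{l@{\ \ }l@{\qquad\qquad}l@{\ \ }l}
(A1) & $x=y\to x'=y'$ & (A5) & $x+0=x$\\
(A2) & $x=y\to(x=z\to y=z)$ & (A6) & $x+y'=(x+y)'$\\
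(A3) & $x'=y'\to x=y$ & (A7) & $x\cdot 0=0$\\
(A4) & $\neg(x'=0)$ & (A8) & $x\cdot y'=x\cdot y+x$\\[.5ex]
(A9) & \multicolumn{3}{@{}l}{$A(0)\wedge\forall x(A(x)\to A(x'))\to\forall xA(x)$}
\end{tabular}
\end{center}
The theory \Rss\ has in addition the $\omega$-rule: from $A(\overline n)$ for all numerals $\overline n$, infer $\forall xA(x)$.

It is known that \Rs\ does not collapse altogether. For instance, the finite models of Meyer and Mortensen (1984) refute the scheme $A\wedge\neg A\to B$. But there is reason to expect a partial collapse. The only atomic formulas are equations, and every equation implies $0=0$, which plays the part of the truth constant $t$. Propositions below $t$ are far from arbitrary. Slaney (1985) showed that $t$ itself generates only finitely many propositions, and Wannenburg and Raftery (2024) showed that, in a linearly ordered algebra for \R, finitely many elements below $t$ generate a finite subalgebra. To our knowledge it has remained open whether the propositional logic of \Rs\ is \R\ or something stronger.

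We shall prove three things.
\begin{itemize}
\item The propositional logic of \Rs\ is exactly \R\ (Theorem~\ref{t:main}).
\item A negation-free non-theorem of \R\ has a closed quantifier-free instance which is unprovable even in \Rss\ (Theorem~\ref{t:positive}). Hence provability in relevant arithmetic is undecidable already for propositional combinations of numerical equations (Corollary~\ref{c:undec}).
\item The propositional logic of \Rss\ is strictly stronger than \R\ (Theorem~\ref{t:omega}).
\end{itemize}

\begin{remark}
We take \R\ in its usual language $\wedge,\vee,\to,\neg$, without propositional constants. Induction in \Rs\ is sometimes postulated as a rule. Our countermodels satisfy the axiom (A9), so they cover that version too.
\end{remark}

Section~\ref{s:models} obtains models of \Rs\ from valuations, extending the observation of Friedman and Meyer (1992) that the complex numbers satisfy induction. Section~\ref{s:gluing} places an arbitrary countermodel for \R\ inside a larger algebra, in such a way that it can be recovered from a few special elements. In Section~\ref{s:main} we name these elements by arithmetical sentences. Section~\ref{s:omega} deals with the $\omega$-rule.

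\section{De Morgan monoids and valued models}\label{s:models}

We write $A\circ B$ for $\neg(A\to\neg B)$, and $\exists$ for $\neg\forall\neg$. The logic \RQ\ extends the schemes and rules of \R\ by generalisation and the following schemes, in which the term $\tau$ is substitutable for $x$, and $x$ is not free in $B$:
\[
\forall xA(x)\to A(\tau),\qquad \forall x(B\to A)\to(B\to\forall xA),\qquad \forall x(B\vee A)\to B\vee\forall xA.
\]

A \emph{Dunn monoid} is a distributive lattice with a commutative monoid operation, whose unit is $t$, and an operation $\to$, such that $a\le aa$, and $ab\le c$ iff $a\le b\to c$. It is a \emph{De Morgan monoid} if it has a distinguished element $f$ for which $\neg a:=a\to f$ is an involution. In that case $f=\neg t$, the product interprets $\circ$, and we have \emph{contraposition}: $ab\le c$ iff $a\,\neg c\le\neg b$. Theorems of \R\ take values ${\ge}\,t$ in every De Morgan monoid.\footnote{See Dunn's \S28.2 in Anderson and Belnap (1975), or Moraschini et al (2019). The facts in Lemma~\ref{l:basic} are well known.} We use $\bot$ and $\top$ for the bounds of a lattice, when they exist.

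\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(a)] Suppose that a distributive lattice carries a commutative monoid with $a\le aa$, and an order-reversing involution $\neg$ such that $ab\le\neg t$ iff $b\le\neg a$. Then it is a De Morgan monoid with $f=\neg t$ and $a\to b=\neg(a\,\neg b)$.
\item[(b)] In a Dunn monoid, $ab=a\wedge b$ whenever $a,b\le t$.
\item[(c)] In a De Morgan monoid, $t\le a\vee\neg a$ and $f^3=f^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $ab\le c$ and $a\le\neg(b\,\neg c)$ are equivalent to $ab\,\neg c\le\neg t$.

(b) We have $a\wedge b\le(a\wedge b)^2\le ab\le a\wedge b$.

(c) The first claim follows from $a\wedge\neg a\le a\,\neg a\le f$. For the second, put $q=f\to t=\neg(f^2)$. Then $f^3q\le f(fq)(fq)\le f$, so $f^3\le\neg q=f^2\le f^3$.
\end{proof}

Call a lattice \emph{full} if it is complete, binary meets distribute over arbitrary joins, and binary joins distribute over arbitrary meets. Power sets and complete chains are full, and so are products and complete sublattices of full lattices. If the atomic formulas over some domain are given values in a full De Morgan monoid, then every formula $A$ receives a value $\val A$, with $\forall$ read as infimum. We call $A$ \emph{true} if $t\le\val A$ under all assignments. The axioms of \RQ\ are true and its rules preserve truth.

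We shall use three results from the literature.
\begin{itemize}
\item \emph{Completeness} (Routley and Meyer (1973)). Each non-theorem of \R\ takes a value $\alpha$ with $t\not\le\alpha$ in some full De Morgan monoid, namely the algebra of upward closed sets of a frame.
\item \emph{Undecidability} (Urquhart (1984); see also Knudstorp (2026)). The set of negation-free theorems of \R\ is undecidable.
\item \emph{Quantifier elimination} (going back to Robinson (1956); see Haskell et al (2006), Theorem 2.1.1). An algebraically closed, non-trivially valued field eliminates quantifiers in the two-sorted language with the ring operations on the field, the ordered group structure on the value group together with $\infty$, and the valuation map.
\end{itemize}

Let $\mathcal O$ be the ring of complex Puiseux series of non-negative order. It is the valuation ring of an algebraically closed field, with value group $\mathbb Q$ and residue field $\mathbb C$.

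\begin{lem}[Valued models]\label{l:models}
Let $\alg T$ be a full De Morgan monoid with $t\le f$. Consider either
\begin{enumerate}
\item[(i)] the domain $\mathbb N$, the $2$-adic valuation $v$ on $\mathbb Z$, and $\Gamma=\mathbb N\cup\{\infty\}$; or
\item[(ii)] the domain $\mathcal O$, its valuation $v$, and $\Gamma=\mathbb Q_{\ge0}\cup\{\infty\}$.
\end{enumerate}
Let $g\colon\Gamma\to\alg T$ be order-preserving, with $g(\infty)=t$. Interpret $0,{}',+,\cdot$ in the usual way, and put $\val{a=b}=g(v(a-b))$. Then all theorems of \Rs\ are true. In case \textup{(i)}, so are all theorems of \Rss.
\end{lem}

\begin{proof}
The values of equations form a chain of elements ${\le}\,t$, on which the product is the minimum by Lemma~\ref{l:basic}(b). So (A2) follows from $v(b-c)\ge\min(v(a-b),v(a-c))$. Axioms (A1) and (A3) hold because $a'-b'=a-b$, and (A4) holds because $t\le f$. Axioms (A5)--(A8) have the value $t$.

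For (A9), fix values for the parameters of $A(x)$, and let $\beta$ be the value of the antecedent. Then $\beta\le\val{A(0)}$, and
\begin{equation}\label{e:step}
\beta\le\val{A(a)}\quad\text{implies}\quad
\beta\le\beta\beta\le\val{A(a)}\,\bigl(\val{A(a)}\to\val{A(a+1)}\bigr)\le\val{A(a+1)}.
\end{equation}
So $\beta\le\val{A(n)}$ for all $n\in\mathbb N$. This settles case (i), in which the $\omega$-rule is sound because every element is named by a numeral.

In case (ii) we claim that for each formula $B(\vec x)$ there are finitely many polynomials $F_j\in\mathbb Z[\vec x]$ such that $\val{B(\vec a)}$ depends only on the values $v(F_j(\vec a))$. This is clear for equations, and it is preserved by the connectives. Suppose that $F_1,\dots,F_r$ work for $B(\vec x,y)$. Then $\val{\forall yB(\vec a,y)}$ depends only on the set
\[
Z(\vec a)=\bigl\{\bigl(v(F_1(\vec a,b)),\dots,v(F_r(\vec a,b))\bigr)\mid b\in\mathcal O\bigr\}.
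\]
By quantifier elimination, the relation $\vec\gamma\in Z(\vec a)$ has a quantifier-free definition. In this definition $\vec a$ occurs only in finitely many terms $v(G(\vec a))$ and equations $G(\vec a)=0$, with $G\in\mathbb Z[\vec x]$, and such an equation says that $v(G(\vec a))=\infty$. These polynomials $G$ work for $\forall yB$, which proves the claim.

A non-zero polynomial in $\mathcal O[x]$ can be written as $cF$, where $F\in\mathcal O[x]$ has a coefficient which is a unit. Its value at $a$ has valuation $v(c)$, unless the residue of $a$ is a root of the reduction of $F$. By the claim, therefore, $\val{A(a)}$ is constant outside finitely many residue classes. Let $a\in\mathcal O$. As the residue field has characteristic zero, there is $n\in\mathbb N$ such that neither $n$ nor $a-n$ lies in one of those classes. Then $\beta\le\val{A(n)}=\val{A(a-n)}$, and $n$ applications of \eqref{e:step} give $\beta\le\val{A(a)}$.
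\end{proof}

\section{Gluing}\label{s:gluing}

Our main tool is an order-theoretic form of the double gluing used in the semantics of linear logic; see Hyland and Schalk (2003). Let $\alg A$ be a bounded Dunn monoid and $\alg B$ a Dunn monoid, and let $\lambda,\rho\colon\alg B\to\alg A$ satisfy:
\begin{itemize}
\item[(G1)] $\lambda$ preserves binary joins, $\rho$ preserves binary meets, and $\lambda(a)\le\rho(a)$;
\item[(G2)] $\lambda(t)=\bot$ and $t\le\rho(t)$;
\item[(G3)] $\rho(a)\rho(b)\le\rho(ab)$;
\item[(G4)] $\rho(a)\lambda(b)\le\lambda(ab)$.
\end{itemize}
The \emph{gluing} of $\alg A$ to $\alg B$ is the set $\{(x,a)\in\alg A\times\alg B\mid\lambda(a)\le x\le\rho(a)\}$, ordered coordinatewise, with unit $(t,t)$ and operations
\[
(x,a)(y,b)=\bigl(xy\vee\lambda(ab),\ ab\bigr),\qquad
(x,a)\to(y,b)=\bigl((x\to y)\wedge\rho(a\to b),\ a\to b\bigr).
\]
Call $a\in\alg B$ \emph{open} if $\lambda(a)=\bot$, $\rho(a)=\top$ and $aa=a=a\to a$.

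\begin{lem}[Gluing]\label{l:glue}
\begin{enumerate}
\item[(a)] The gluing is a Dunn monoid, and its projection to $\alg B$ is a homomorphism.
\item[(b)] $(\bot,t)(x,a)=(\lambda(a),a)$ and $(\bot,t)\to(x,a)=(\rho(a),a)$.
\item[(c)] If $a$ is open, then $x\mapsto(x,a)$ preserves $\wedge$, $\vee$, $\to$ and products.
\item[(d)] If $\alg A$ and $\alg B$ are De Morgan monoids and $\lambda(a)=\neg\rho(\neg a)$, then \textup{(G4)} follows from \textup{(G1)} and \textup{(G3)}, and the gluing is a De Morgan monoid with $\neg(x,a)=(\neg x,\neg a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (G1) the gluing is a sublattice of $\alg A\times\alg B$. It contains $(t,t)$ by (G2), and it is closed under products by (G1) and (G3). It is closed under $\to$ because
\[
x\,\lambda(a\to b)\le\rho(a)\lambda(a\to b)\le\lambda(a(a\to b))\le\lambda(b)\le y.
\]
By (G4), the product of $(x,a)$, $(y,b)$ and $(z,c)$ is $(xyz\vee\lambda(abc),abc)$ however it is bracketed. Commutativity, the unit law and $(x,a)\le(x,a)^2$ are immediate. Finally, each of $(z,c)(x,a)\le(y,b)$ and $(z,c)\le(x,a)\to(y,b)$ is equivalent to the conjunction of $zx\le y$ and $ca\le b$. This is because $ca\le b$ implies both $\lambda(ca)\le\lambda(b)\le y$ and $z\le\rho(c)\le\rho(a\to b)$.

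Parts (b) and (c) are read off from the definitions.

(d) Since $a\,\neg(ab)\le\neg b$, we have $\rho(a)\rho(\neg(ab))\le\rho(\neg b)$, and contraposition gives (G4). The gluing is closed under coordinatewise negation, so it contains $(f,f)$, and
$(x,a)\to(f,f)=(\neg x\wedge\rho(\neg a),\neg a)=(\neg x,\neg a)$.
\end{proof}

Part (b) explains our interest in the construction: a single element below the unit gives access to the values of $\rho$. We glue twice. The first gluing produces an algebra with enough independent elements that, in the second, prescribed values of $\rho$ meet no obstruction.

For the rest of this section fix $k\ge1$, and put $n=k+1$ and $L=2n+2$.

\subsection*{The algebra $\alg E$}

The real line is a De Morgan monoid (a Sugihara monoid) with $t=f=0$ and $\neg r=-r$. The product $rs$ is the factor of greater absolute value, or $\min(r,s)$ if $|r|=|s|$. Here $r\to0=-r$ and $r\to r=|r|$.

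Let $H=\{0,\dots,n\}^2\times\{0,1\}$. Under coordinatewise maximum this is an idempotent commutative monoid with unit $o=(0,0,0)$. Its power set is a Dunn monoid with unit $\{o\}$, where $XY=\{xy\mid x\in X,\ y\in Y\}$ and $X\to Y=\{h\mid hX\subseteq Y\}$. For $0\le i\le n$ put
\begin{gather*}
J=\{(0,0,1)\},\qquad U_i=\{o\}\cup\{(0,b,1)\mid b\le i\},\\
V_i=\{(a,0,0)\mid a\le i\}\cup\{(a,b,1)\mid a\le i,\ b\le n\}.
\end{gather*}
These sets are closed under products, and $J\subseteq U_0\subseteq\dots\subseteq U_n=V_0\subseteq\dots\subseteq V_n$. Define $\rho_0$ on the integers by
\[
\rho_0(-1)=J,\quad\rho_0(0)=U_0,\quad\rho_0(i+1)=U_i,\quad\rho_0(n+1+i)=V_i\qquad(0\le i\le n),
\]
with $\rho_0(r)=\emptyset$ for $r<-1$ and $\rho_0(r)=H$ for $r\ge L$. Extend it to the reals by $\rho_0(r)=\rho_0(\lfloor r\rfloor)$. Put $\lambda_0(r)=H$ if $r>L$, and $\lambda_0(r)=\emptyset$ otherwise.

Conditions (G1) and (G2) are clear. For (G3) we may assume $-1\le r\le s$. If $rs=s$, then $\rho_0(r)\rho_0(s)\subseteq\rho_0(s)\rho_0(s)\subseteq\rho_0(rs)$. Otherwise $rs=r<0$ and $s\le|r|\le1$, so $\rho_0(r)\rho_0(s)\subseteq JU_0=J=\rho_0(rs)$. For (G4), the set $\rho_0(r)\lambda_0(s)$ is empty unless $r\ge-1$ and $s>L$, and then $rs=\max(r,s)>L$.

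Let $\alg E$ be the resulting gluing of the power set of $H$ to the real line. For real $r\ge0$ put $e_r=(\emptyset,-r)$. These are exactly the elements of $\alg E$ strictly below its unit $t=(\{o\},0)$, because $o\notin\rho_0(s)$ when $s<0$. Note that
\begin{equation}\label{e:res}
e_r\to t=(\rho_0(r),r).
\end{equation}

\begin{lem}\label{l:E}
There are elements $c,\nu,w_1,\dots,w_n,s_1,\dots,s_n$ of $\alg E$ such that:
\begin{enumerate}
\item[(a)] $t<c\le s_i\le\nu$ and $w_i\le\nu$, and $cc=\nu\nu=\nu\to\nu=\nu$;
\item[(b)] $w_j\le s_i$ iff $j\ne i$;
\item[(c)] $\nu$ and the $s_i$ are values of terms in $t,e_0,e_1,\dots,e_L$, and these terms are computable from $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $L$ is open, so the map sending $X$ to $[X]:=(X,L)$ preserves $\wedge$, $\vee$, $\to$ and products. Put $B_j=J\to U_j=\{0\}\times\{0,\dots,j\}\times\{0,1\}$. Then
\[
V_iB_j=\{(a,b,0)\mid a\le i,\ b\le j\}\cup\{(a,b,1)\mid a\le i,\ b\le n\}.
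\]
Define
\[
\nu=[H],\qquad c=[V_n\cup B_n],\qquad w_j=[\{(j,n+1-j,0)\}],\qquad s_i=[V_{i-1}B_n\cup V_nB_{n-i}].
\]
Part (a) holds because $V_nB_n=H$ and all the sets $V_i$ and $B_j$ contain $o$. For (b), we have $w_j\le s_i$ iff $j\le i-1$ or $n+1-j\le n-i$.

For (c), \eqref{e:res} gives $\nu=e_L\to t$, and then $[\emptyset]=e_0\nu$. Next, $[J]=(e_0\to e_1)\vee[\emptyset]$ by Lemma~\ref{l:glue}(b), and $[\rho_0(r)]=(e_r\to t)\vee[\emptyset]$ for $r=1,\dots,L$. So we have terms for $[J]$ and all the $[U_i]$ and $[V_i]$, and hence for the $[B_j]$ and the $s_i$.
\end{proof}

\subsection*{The algebra $\alg S$}

We add a negation to $\alg E$ by the reflection construction of Meyer (1973), with one extra point in the middle. Let $\alg E^*=\{a^*\mid a\in\alg E\}$ be a disjoint copy of $\alg E$ with the order reversed, and let $\alg S$ be the linear sum
\[
\bot\ <\ \alg E\ <\ m\ <\ \alg E^*\ <\ \top.
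\]
Negation exchanges $a$ with $a^*$ and $\bot$ with $\top$, and it fixes $m$. The product is commutative, extends that of $\alg E$, and has $\bot$ as an absorbing element. For $a,b\in\alg E$ we put $ab^*=(a\to b)^*$ and $am=mm=m$. All remaining products are $\top$.

\begin{lem}\label{l:S}
$\alg S$ is a full De Morgan monoid, and $\alg E$ is a subalgebra of it as a Dunn monoid. Moreover $m\to m=m$, and an infimum or supremum in the interval $[\bot,m]$ is computed coordinatewise, with $\bot$ read as $(\emptyset,-\infty)$ and $m$ as $(H,\infty)$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:basic}(a). Distributivity, the unit law and $x\le xx$ are clear. Consider a product of three factors, none of them $\bot$ and not all in $\alg E$. If the factors are $a,b\in\alg E$ and $d^*\in\alg E^*$, every bracketing gives $(ab\to d)^*$. If they all lie in $\alg E\cup\{m\}$, every bracketing gives $m$. In all other cases every bracketing gives $\top$. So the product is associative.

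The conditions $xy\le t^*$ and $y\le\neg x$ are symmetric in $x$ and $y$. Both hold if $x$ or $y$ is $\bot$, and both hold if $x,y\le m$. For $x=a\in\alg E$ and $y=b^*$, both say that $a\le b$. In the remaining cases $xy=\top$ and both fail. So $\alg S$ is a De Morgan monoid. Its implication agrees with that of $\alg E$, since $\neg(ab^*)=a\to b$. Also $m\to m=\neg(mm)=m$.

Extend $\lambda_0$ and $\rho_0$ to $[-\infty,\infty]$, giving both the value $\emptyset$ at $-\infty$ and $H$ at $\infty$. Then $\rho_0$ preserves all infima and $\lambda_0$ preserves all suprema. So the pairs $(X,r)$ with $\lambda_0(r)\subseteq X\subseteq\rho_0(r)$ form a complete sublattice of the product of the power set of $H$ with $[-\infty,\infty]$. This sublattice is the interval $[\bot,m]$. Hence that interval is full, and dually so is $[m,\top]$. Finally, $s\mapsto(s\wedge m,s\vee m)$ identifies $\alg S$ with a complete sublattice of the product of the two intervals.
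\end{proof}

\subsection*{The algebra $\alg T$}

So far everything has depended on $k$ alone. Now let $\alg M$ be any full De Morgan monoid, and let $\alpha_1,\dots,\alpha_k\in\alg M$. We first pass to a variant of Chu's construction (see the appendix to Barr (1979)). Let $\alg N=\{\langle x,y\rangle\in\alg M^2\mid y\le x\}$, ordered coordinatewise, with unit $\langle t,\bot\rangle$ and
\[
\langle x,y\rangle\langle x_1,y_1\rangle=\langle xx_1,\ xy_1\vee yx_1\rangle,\qquad
\neg\langle x,y\rangle=\langle\neg y,\neg x\rangle.
\]
Put $q_i=\langle\top,\alpha_i\rangle$ for $i\le k$, and $q_n=\langle t,t\rangle$.

\begin{lem}\label{l:N}
$\alg N$ is a full De Morgan monoid with $t\le f$, and $x\mapsto\langle x,x\rangle$ preserves $\wedge,\vee,\to,\neg$. All the $q_i$ lie above the unit, and $q_n\to q_i=\langle\alpha_i,\alpha_i\rangle$ for $i\le k$.
\end{lem}

\begin{proof}
$\alg N$ is a complete sublattice of $\alg M^2$, closed under the operations. The monoid laws follow as for dual numbers, since products in $\alg M$ distribute over joins. We have $\langle x,y\rangle\le\langle x,y\rangle^2$ because $y\le yy\le xy$. The negation of the unit is $\langle\top,f\rangle$, which lies above the unit. A product $\langle x,y\rangle\langle x_1,y_1\rangle$ is below $\langle\top,f\rangle$ iff $y_1\le\neg x$ and $x_1\le\neg y$. So Lemma~\ref{l:basic}(a) applies. The diagonal map preserves $\wedge,\vee,\neg$ and products, and hence $\to$. Finally,
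\[
q_n\to q_i=\neg(\langle t,t\rangle\langle\neg\alpha_i,\bot\rangle)=\neg\langle\neg\alpha_i,\neg\alpha_i\rangle=\langle\alpha_i,\alpha_i\rangle.\qedhere
\]
\end{proof}

Define $\rho,\lambda\colon\alg S\to\alg N$ by
\[
\rho(s)=\begin{cases}
\bot&\text{if }t\not\le s,\\
t&\text{if }t\le s\text{ and }c\not\le s,\\
\bigwedge\{q_j\mid w_j\not\le s\}&\text{if }c\le s,
\end{cases}
\qquad\qquad\lambda(s)=\neg\rho(\neg s).
\]
By Lemma~\ref{l:E} we have $\rho(s_i)=q_i$, and $\rho(s)=\top$ for all $s\ge\nu$.

\begin{lem}\label{l:T}
These maps satisfy \textup{(G1)--(G4)}. The gluing $\alg T$ of $\alg N$ to $\alg S$ is a De Morgan monoid with $t\le f$. It is a complete sublattice of $\alg N\times\alg S$, and hence full. Both $\nu$ and $m$ are open.
\end{lem}

\begin{proof}
The map $\rho$ preserves arbitrary meets. Indeed, if some member of a family falls under the first clause, then so does the meet of the family. Failing that, if some member falls under the second clause, then so does the meet, and all the values of $\rho$ on the family are ${\ge}\,t$. If all members fall under the third clause, then so does the meet, and $w_j$ fails to be below the meet iff it fails to be below some member. It follows that $\lambda$ preserves arbitrary joins.

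We have $\rho(s)=\top$ for $s\ge m$, and hence $\lambda(s)=\bot$ for $s\le m$. Every element of $\alg S$ is comparable with $m$, so $\lambda\le\rho$. This gives (G1), and (G2) follows since $\rho(t)=t$.

For (G3), let $a,b\in\alg S$. If either falls under the first clause, then $\rho(a)\rho(b)=\bot$. If one of them, say $a$, falls under the second, then $b\le ab$, so $\rho(a)\rho(b)=\rho(b)\le\rho(ab)$. If both fall under the third, then $ab\ge cc=\nu$, so $\rho(ab)=\top$.

Now Lemma~\ref{l:glue}(d) applies, and $t\le f$ holds in both coordinates. Since $\rho$ preserves all meets and $\lambda$ all joins, $\alg T$ is closed under arbitrary coordinatewise meets and joins. That $\nu$ and $m$ are open follows from Lemmas~\ref{l:E}(a) and~\ref{l:S}.
\end{proof}

In $\alg T$ we have the chain $\delta_0<\delta_1<\dots<\delta_{L+1}<t$, where
\[
\delta_j=(\bot,e_{L-j})\quad(j\le L),\qquad\delta_{L+1}=(\bot,t).
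\]
The next proposition recovers $\alpha_1,\dots,\alpha_k$ from this chain and one further element.

\begin{prop}[Decoding]\label{p:decode}
There are propositional formulas $Y(u,\vec z)$ and $P_i(u,\vec z,y)$, for $i\le k$, which are computable from $k$ and do not depend on $\alg M$ or $\vec\alpha$, such that the following holds in $\alg T$.
\begin{enumerate}
\item[(a)] $Y(t,\vec\delta\,)$ has second coordinate $\nu$.
\item[(b)] Let $A(p_1,\dots,p_k)$ be a formula with $t\not\le A(\vec\alpha)$ in $\alg M$. Let $\eta\in\alg T$ have second coordinate $b$, where either $b=m$, or $b=\nu$ and $A$ is negation-free. Then
\[
t\not\le A\bigl(P_1(t,\vec\delta,\eta),\dots,P_k(t,\vec\delta,\eta)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take the terms for $\nu$ and $s_1,\dots,s_n$ given by Lemma~\ref{l:E}(c). Write $u$ for $t$, $z_j$ for $e_{L-j}$ and $\circ$ for the product, and call the resulting formulas $Y$ and $X_1,\dots,X_n$. The projection $\alg T\to\alg S$ is a homomorphism, so their values at $(t,\vec\delta\,)$ have second coordinates $\nu$ and $s_1,\dots,s_n$. This proves (a). Put
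\[
Q_i=(z_{L+1}\to X_i)\vee(z_{L+1}\circ y)\quad(i\le n),\qquad P_i=Q_n\to Q_i\quad(i\le k).
\]
By Lemma~\ref{l:glue}(b), the value of $Q_i$ at $(t,\vec\delta,\eta)$ is $(q_i,s_i)\vee(\bot,b)=(q_i,b)$. As $b$ is open, the map $x\mapsto(x,b)$ preserves $\wedge,\vee,\to$. If $b=m$, it also preserves $\neg$. So by Lemma~\ref{l:N} the value of $P_i$ is $(\langle\alpha_i,\alpha_i\rangle,b)$, and the value of $A(P_1,\dots,P_k)$ is $(\langle\alpha,\alpha\rangle,b)$, where $\alpha=A(\vec\alpha)$. Since $t\not\le\alpha$, this is not above the unit $(\langle t,\bot\rangle,t)$ of $\alg T$.
\end{proof}

\section{Main result}\label{s:main}

It remains to name $\delta_0,\dots,\delta_{L+1}$ and a suitable $\eta$ by sentences. In the absence of negation, numerical equations do this.

\begin{thm}\label{t:positive}
From $k$ one can compute propositional combinations $\pi_1,\dots,\pi_k$ of equations between numerals such that, for every negation-free formula $A(p_1,\dots,p_k)$,
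\[
\R\vdash A\qquad\text{iff}\qquad\Rs\vdash A(\pi_1,\dots,\pi_k)\qquad\text{iff}\qquad\Rss\vdash A(\pi_1,\dots,\pi_k).
\]
\end{thm}

\begin{proof}
Obtain $\pi_i$ from $P_i(u,\vec z,Y(u,\vec z))$ by substituting $0=0$ for $u$ and $0=\overline{2^j}$ for $z_j$. The implications from left to right are trivial.

Suppose that $\R\nvdash A$. Choose a full De Morgan monoid $\alg M$ and elements $\vec\alpha$ with $t\not\le A(\vec\alpha)$, and form $\alg T$. Apply Lemma~\ref{l:models}(i) with $g(j)=\delta_{\min(j,L+1)}$ for $j\in\mathbb N$, and $g(\infty)=t$. In the resulting model of \Rss\ the sentence $0=0$ has the value $t$, and $0=\overline{2^j}$ has the value $\delta_j$ for $j\le L+1$. By Proposition~\ref{p:decode}, with $\eta=Y(t,\vec\delta\,)$, the sentence $A(\vec\pi)$ is not true.
\end{proof}

\begin{cor}\label{c:undec}
Let $\Delta$ be a set of theorems of \Rss\ which contains every instance of a theorem of \R\ by propositional combinations of equations between numerals. Then the set of quantifier-free sentences in $\Delta$ is undecidable. In particular this holds for \Rs, for \Rss, and for relevant Presburger arithmetic, the theory obtained from \Rs\ by omitting multiplication and its axioms.
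\end{cor}

\begin{proof}
By Theorem~\ref{t:positive}, a negation-free formula $A$ is a theorem of \R\ iff $A(\vec\pi)\in\Delta$. Now apply Urquhart's theorem.
\end{proof}

To deal with negation we must reach the point $m$. It is the supremum of the elements $e_r\to t$, so we shall use an infinite descending chain of values of equations. The ring $\mathcal O$ supplies one.

\begin{thm}[De Jongh's theorem for \Rs]\label{t:main}
From $k$ one can compute sentences $\sigma_1,\dots,\sigma_k$ such that, for every propositional formula $A(p_1,\dots,p_k)$,
\[
\R\vdash A\qquad\text{iff}\qquad\Rs\vdash A(\sigma_1,\dots,\sigma_k).
\]
In particular, the propositional logic of \Rs\ is \R.
\end{thm}

\begin{proof}
Write $B\Rightarrow C$ for $(B\to C)\wedge0=0$. With $y$ not free in $B$, put
\begin{align*}
\Next(B)&:=\forall y\bigl(y=0\vee(y=0\Rightarrow B)\bigr),\\
D_0&:=\forall x\bigl(\Next(x=0)\Rightarrow x=0\bigr),\qquad D_{j+1}:=\Next(D_j),\\
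W&:=\exists x\bigl((x=0\to0=0)\wedge\neg(x=0\to0=0)\bigr).
\end{align*}
Let $\sigma_i$ be $P_i(0=0,D_0,\dots,D_{L+1},W)$. The implication from left to right is trivial.

Suppose that $\R\nvdash A$, and choose $\alg M$, $\vec\alpha$ and $\alg T$ as in the previous proof. Apply Lemma~\ref{l:models}(ii) with the order-preserving map
\[
g(\gamma)=\begin{cases}
(\bot,\bot)&\text{if }\gamma=0,\\
(\bot,e_{L/\gamma})&\text{if }0<\gamma<1,\\
\delta_{\min(\lfloor\gamma\rfloor-1,\,L+1)}&\text{if }1\le\gamma<\infty,\\
t&\text{if }\gamma=\infty.
\end{cases}
\]
We obtain a model of \Rs\ in which the formula $x=0$ takes exactly the values in the chain
\[
\mathcal C=\{(\bot,\bot)\}\cup\{(\bot,e_r)\mid r\in\mathbb Q,\ r>L\}\cup\{\delta_0,\dots,\delta_{L+1},t\}.
\]

\emph{Claim 1.} For $a,b\in\mathcal C$, the element $(a\to b)\wedge t$ is $t$ if $a\le b$, and is $b$ otherwise.

By Lemma~\ref{l:basic}(b) it is the greatest $z\le t$ with $z\wedge a\le b$. So it suffices to show that every $z\le t$ is comparable with every member of $\mathcal C$. Let $s$ be the second coordinate of $z$. If $s=t$, then $\delta_{L+1}\le z\le t$. If $s<t$, then $\rho(s)=\bot$, so $z$ is $(\bot,\bot)$ or $(\bot,e_r)$ for some real $r\ge0$. In both cases the comparability is clear.

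\emph{Claim 2.} $\val{D_j}=\delta_j$ for $j\le L+1$.

Let $\val B=b\in\mathcal C$. By Claim 1, $\val{\Next(B)}$ is the infimum of $\{a\in\mathcal C\mid a>b\}\cup\{t\}$. If $b=\delta_j$, this infimum is $\delta_{j+1}$, where $\delta_{L+2}$ means $t$. For every other $b\in\mathcal C$ it is $b$ itself, since infima are computed coordinatewise (Lemmas~\ref{l:S} and~\ref{l:T}). By Claim 1 again, the formula $\Next(x=0)\Rightarrow x=0$ has the value $\delta_j$ when $x=0$ has that value, and the value $t$ otherwise. So $\val{D_0}=\delta_0$, and the claim follows by induction on $j$.

\emph{Claim 3.} $\val W$ has second coordinate $m$.

The second coordinate of $\val{x=0}$ is $\bot$, $t$ or some $e_r$. By \eqref{e:res}, that of $\val{x=0\to0=0}$ is correspondingly $\top$, $t$ or $(\rho_0(r),r)$. Taking the meet of each of these with its negation gives $\bot$, $t$ or $(\rho_0(r),r)$. Arbitrarily large $r$ occur, so the supremum in $\alg S$ is $m$. Suprema in $\alg T$ are computed coordinatewise, and the claim follows.

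By Claims 2 and 3 and Proposition~\ref{p:decode}(b), the sentence $A(\vec\sigma)$ is not true in this model. So \Rs\ does not prove it.
\end{proof}

\section{A stronger arithmetic}\label{s:omega}

One may wonder whether the ring $\mathcal O$ and the quantifiers in $\sigma_1,\dots,\sigma_k$ could be avoided. We now show that neither models on $\mathbb N$ nor quantifier-free sentences would suffice. Let
\[
\Phi(p):=\bigl((p\to(p\to p))\vee(\neg p\to(\neg p\to\neg p))\bigr)\circ(p\vee\neg p)\circ(p\vee\neg p).
\]

We need some elementary facts about \Rs, for which see Meyer (2021). It proves $0=0\to(A\to A)$ for every $A$. So the sentences, modulo provable equivalence in \Rss, form a De Morgan monoid $\alg L$ whose unit $t$ is the class of $0=0$. Every closed equation is equivalent to $0=\overline j$ for some $j\in\mathbb N$. Write $\varepsilon_j$ and $\varepsilon_{-j}$ for the class of this sentence. By (A1)--(A3) we have $\varepsilon_j\le t$ and $\varepsilon_i\varepsilon_j\le\varepsilon_{i-j}$ for all $i,j\in\mathbb Z$. Hence
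\[
G_b=\{j\in\mathbb Z\mid b\le\varepsilon_j\}
\]
is a subgroup of $\mathbb Z$ for each $b\le t$. Recall also that a lattice filter $F$ containing $t$ determines a quotient of a De Morgan monoid, in which $x\le y$ iff $x\to y\in F$.

\begin{thm}\label{t:omega}
The formula $\Phi(p)$ is not a theorem of \R, but $\Rss\vdash\Phi(A)$ for every sentence $A$. If $A$ is quantifier-free, then already $\Rs\vdash\Phi(A)$.
\end{thm}

\begin{proof}
On the chain $\bot<0<1<2<3<\top$ take addition as the product, with sums greater than $3$ and sums involving $\top$ equal to $\top$, except that $\bot$ is absorbing. Put $\neg i=3-i$ and $\neg\bot=\top$, $\neg\top=\bot$. This is a De Morgan monoid by Lemma~\ref{l:basic}(a). At $p=1$ both $p\to(p\to p)$ and $\neg p\to(\neg p\to\neg p)$ have the value $\bot$, and hence so does $\Phi$.

Now let $\varphi\in\alg L$ be the class of $\Phi(A)$, and put $q=f\to t=\neg(f^2)$. For any $a$ we have $qaa\,\neg a\le q(a\,\neg a)^2\le qf^2\le f$, so $q\le a\to(a\to a)$. Since $t\le a\vee\neg a$, it follows that $q\le\varphi$. Also $t=(t\wedge\varphi)\vee(t\wedge\neg\varphi)$. So it is enough to show that $t\wedge\neg\varphi\le q$. Suppose not.

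\emph{Step 1: choosing a quotient.} Among the elements $b\le t\wedge\neg\varphi$ with $b\not\le q$, choose one for which $G_b$ is maximal. This is possible because ascending chains of subgroups of $\mathbb Z$ terminate. If $b\wedge f\not\le q$, replace $b$ by $b\wedge f$; by maximality this does not change $G_b$. Then
\begin{equation}\label{e:dich}
b\le x\ \text{ or }\ b\wedge x\le q,\qquad\text{whenever $x$ is $f$ or some $\varepsilon_j$.}
\end{equation}

There is a prime filter $F$ which contains $b$, omits $q$, and contains $\forall xB(x)$ whenever it contains every $B(\overline j)$. This is the usual construction for constant domains, as in G\"ornemann (1971). Starting from $(b,q)$, we go through all sentences, maintaining a pair $(b_1,q_1)$ with $b_1\not\le q_1$. By distributivity each sentence can be conjoined to $b_1$ or disjoined to $q_1$. If $\forall xB(x)$ has been disjoined to $q_1$, then we also disjoin some $B(\overline j)$. This is possible, since otherwise $b_1\le q_1\vee B(\overline j)$ for all $j$, and the $\omega$-rule and the quantifier axioms would give $b_1\le q_1\vee\forall xB(x)=q_1$. We let $F$ be the filter generated by the successive elements $b_1$.

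From now on we work in the quotient of $\alg L$ by $F$. There $t\le\neg\varphi$ and $t\not\le q$. As $F$ is prime, every $x$ satisfies $t\le x$ or $t\le\neg x$. The class of $\forall xB(x)$ is the infimum of the classes of the $B(\overline j)$, by the closure property of $F$ applied to formulas $C\to B(x)$. By \eqref{e:dich}, each of $t\wedge f$ and the $\varepsilon_j$ is either equal to $t$ or below $q$.

\emph{Step 2: describing the quotient.} Since $t\not\le q$, we have $t\le\neg q=f^2$. Hence $q\le f$, and so $q\le qq\le qf\le t$. Call $x$ \emph{stable} if $f^2x\le x$. The stable elements are closed under negation (by contraposition), under multiplication by arbitrary elements, and under existing infima. By Lemma~\ref{l:basic}(c), $f^2$ is stable, and hence so is $q$. Every $x\le q$ is stable, since $x=xq$. Moreover, a stable $x$ satisfies $f^2\le x$ if $t\le x$, and $x\le q$ if $t\le\neg x$.

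Let $K$ consist of $t$, $f$ and the stable elements. It contains every $\varepsilon_j$, and it is closed under negation and products. It is also closed under existing infima of non-empty subsets. This is clear for a subset which has a member below $q$, or has only stable members. Any other subset contains $t$ or $f$, and its remaining members are above $f^2\ge t\vee f$. So its infimum is $t$, $f$ or $t\wedge f$, all of which lie in $K$. By induction on sentences, $K$ is the whole quotient.

\emph{Step 3: evaluating $\Phi$.} Let $a$ be the class of $A$. By Step 2, one of $a$ and $\neg a$ is ${\le}\,t$; call it $x$. Then $xx\le x$, so $t\le x\to(x\to x)$. Also $a\vee\neg a\ge\neg x\ge f$. Therefore $\varphi\ge f^2$, and so $t\le\neg\varphi\le q$, a contradiction.

For the last assertion, run the same argument in the algebra of quantifier-free sentences modulo equivalence in \Rs. There any prime filter containing $b$ and omitting $q$ will do, so the $\omega$-rule is not used.
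\end{proof}

\section{Concluding remarks}

Peano's axioms force no new propositional law on \R, although the atomic propositions of arithmetic are of a very special kind. Numerical equations alone already reproduce the negation-free part of \R, and with it its undecidability. By contrast, the quantifier-free sentences of classical and of intuitionistic arithmetic are decided by calculation.

Several questions remain. Theorems~\ref{t:positive} and~\ref{t:omega} show that the propositional logic of \Rss\ is a proper extension of \R\ with the same negation-free fragment, but we have not axiomatised it. Our substitutions depend on the number of variables, and we do not know whether a single one works for all formulas. Nor does our proof cover the language with the constant $t$ read as $0=0$, because the embedding of $\alg M$ in $\alg T$ does not preserve the unit. Finally, it is natural to ask whether the first-order logic of \Rs\ is \RQ.

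\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Anderson, A. R., \& Belnap, N. D. (1975). \emph{Entailment: The Logic of Relevance and Necessity}, Vol.~I. Princeton University Press.
\item Barr, M. (1979). \emph{$*$-Autonomous Categories}, with an appendix by P.-H. Chu. Lecture Notes in Mathematics 752. Springer.
\item de Jongh, D. (1970). The maximality of the intuitionistic predicate calculus with respect to Heyting's arithmetic (abstract). \emph{Journal of Symbolic Logic}, 35, 606.
\item de Jongh, D., Verbrugge, R., \& Visser, A. (2011). Intermediate logics and the de Jongh property. \emph{Archive for Mathematical Logic}, 50, 197--213.
\item Dunn, J. M. (1979). Relevant Robinson's arithmetic. \emph{Studia Logica}, 38, 407--418.
\item Dunn, J. M. (1980). Quantum mathematics. \emph{PSA 1980}, Vol.~2, 512--531.
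\item Friedman, H., \& Meyer, R. K. (1992). Whither relevant arithmetic? \emph{Journal of Symbolic Logic}, 57, 824--831.
\item G\"ornemann, S. (1971). A logic stronger than intuitionism. \emph{Journal of Symbolic Logic}, 36, 249--261.
\item Haskell, D., Hrushovski, E., \& Macpherson, D. (2006). Definable sets in algebraically closed valued fields: elimination of imaginaries. \emph{Journal f\"ur die reine und angewandte Mathematik}, 597, 175--236.
\item Hyland, M., \& Schalk, A. (2003). Glueing and orthogonality for models of linear logic. \emph{Theoretical Computer Science}, 294, 183--231.
\item Knudstorp, S. B. (2026). Undecidability in relevant logic. arXiv:2605.29880.
\item Meyer, R. K. (1973). On conserving positive logics. \emph{Notre Dame Journal of Formal Logic}, 14, 224--236.
\item Meyer, R. K. (1976). Relevant arithmetic. \emph{Bulletin of the Section of Logic}, 5, 133--137.
\item Meyer, R. K. (2021). Arithmetic formulated relevantly. \emph{Australasian Journal of Logic}, 18(5).
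\item Meyer, R. K., \& Mortensen, C. (1984). Inconsistent models for relevant arithmetics. \emph{Journal of Symbolic Logic}, 49, 917--929.
\item Moraschini, T., Raftery, J. G., \& Wannenburg, J. J. (2019). Varieties of De Morgan monoids: minimality and irreducible algebras. \emph{Journal of Pure and Applied Algebra}, 223, 2780--2803.
\item Robinson, A. (1956). \emph{Complete Theories}. North-Holland.
\item Routley, R., \& Meyer, R. K. (1973). The semantics of entailment. In H. Leblanc (ed.), \emph{Truth, Syntax and Modality}, 199--243. North-Holland.
\item Slaney, J. K. (1985). 3088 varieties: a solution to the Ackermann constant problem. \emph{Journal of Symbolic Logic}, 50, 487--501.
\item Smory\'nski, C. (1973). Applications of Kripke models. In A. S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, 324--391. Springer.
\item Urquhart, A. (1984). The undecidability of entailment and relevant implication. \emph{Journal of Symbolic Logic}, 49, 1059--1073.
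\item Wannenburg, J. J., \& Raftery, J. G. (2024). Semilinear De Morgan monoids and epimorphisms. \emph{Algebra Universalis}, 85.
\end{list}

\end{document}
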